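\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.54cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\rO}{\mathrm{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{hyp}{Hypothesis}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\title{A necessary and sufficient condition for asymptotic stability of critical fronts, allowing for resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
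\noindent We determine which fronts traveling at the linear spreading speed are asymptotically stable, in scalar parabolic equations of arbitrary order. Avery and Scheel proved decay at rate $t^{-3/2}$ when the linearization has no resonance at the origin. We remove this assumption. A spectrally stable front with a resonance is stable if and only if one explicit quadratic coefficient vanishes, and the sharp rate is then $t^{-1/2}$. The coefficient vanishes at the transition between pulled and pushed fronts. When it does not vanish, perturbations of size $\eps$ and of one sign escape at a time $\exp((\tau_*+\mathrm{o}(1))/\eps)$ with explicit $\tau_*$, while those of the other sign decay like $t^{-1/2}/\log t$. Spectral stability implies nonlinear stability for equations of order two and four, and an example shows that this fails at order six. We also reach the critical spatial localization of perturbations, where we identify the local basin of attraction.
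\end{abstract}

\section{Introduction}

\subsection{Background and main results}

When a stable state invades an unstable one, the interface often travels at the speed predicted by the linearization at the unstable state. The classical example is the front of minimal speed in the Fisher-KPP equation $u_t=u_{xx}+u-u^2$. Exponential weights open a spectral gap for all faster fronts \cite{Sattinger}, but not for this critical one. Its stability was proved in \cite{Kirchgassner,Bricmont,EckmannWayne}. Gallay \cite{Gallay} found the sharp rate $t^{-3/2}$, which Faye and Holzer \cite{FH} recovered by pointwise estimates.

Avery and Scheel \cite{AS} extended this rate to parabolic equations of any order. They assume that the weighted linearization has no eigenvalue in the closed right half plane and no \emph{resonance}, that is, no bounded solution at $\lambda=0$. Related results for other models \cite{FHLV,ASGL,AG,Garenaux,IY}, and the selection theorem of \cite{ASsel}, also concern fronts without a resonance in the leading edge. A resonance does occur at the transition from pulled to pushed fronts \cite{AHS}, and the decay rate in that case is left open in \cite[Section 8]{AS}. For second order equations at this transition, solutions with step-like data have been studied with the comparison principle \cite{Giletti,AHR}. We know of no general stability theorem in the presence of a resonance.

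This paper makes three contributions.
\begin{enumerate}[(i)]
\item We replace the assumption on eigenvalues and resonances in \cite{AS} by a condition that is both necessary and sufficient, and we find the sharp rate whenever it holds.
\item We show that the condition is not purely spectral. There are spectrally stable fronts, with decaying linearized dynamics, that are nonlinearly unstable.
\item We treat perturbations up to and including the critical localization, with no loss in the decay exponents.
\end{enumerate}

We work in the setting of \cite{AS}. Consider
\begin{equation}\label{e:pde}
u_t=\mathcal P(\partial_x)u+f(u),\qquad u(x,t)\in\R,\quad x\in\R,
\end{equation}
where $\mathcal P$ is a real polynomial of degree $2m$ with $\mathcal P(0)=0$ and leading coefficient of sign $(-1)^{m+1}$. The function $f$ is smooth, with $f(0)=f(1)=0$ and $f'(1)<0<f'(0)$.

\begin{hyp}[Linear spreading speed]\label{h:1}
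There are $c_*\in\R$ and $\eta_*>0$ such that $L(\nu):=\mathcal P(\nu-\eta_*)+c_*(\nu-\eta_*)+f'(0)$ satisfies
\[
L(\nu)=\alpha\nu^2+c_3\nu^3+\rO(\nu^4)\ \text{ with }\alpha>0,\qquad \Re L(i\xi)<0\ \text{ for }\xi\in\R\setminus\{0\}.
\]
\end{hyp}

\begin{hyp}[Stable wake]\label{h:2}
The curve $\Sigma^-=\{\mathcal P(i\xi)+ic_*\xi+f'(1):\xi\in\R\}$ lies in the open left half plane.
\end{hyp}

\begin{hyp}[Critical front]\label{h:3}
Equation \eqref{e:pde} has a solution $q_*(x-c_*t)$ whose profile converges exponentially to $1$ at $-\infty$ and to $0$ at $+\infty$.
\end{hyp}

These are Hypotheses 1--3 of \cite{AS}, with the exponential convergence used there made explicit. They are in force throughout. Let $\omega$ be smooth and positive, equal to $1$ for $x\le-1$ and to $e^{\eta_*x}$ for $x\ge1$. The weighted perturbation $p(x,t)=\omega(x)\,(u(x+c_*t,t)-q_*(x))$ solves
\begin{equation}\label{e:p}
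p_t=\mcl p+\mcn(p),\qquad p(0)=p_0,
\end{equation}
where
\[
\mcl=\omega\big(\mathcal P(\partial_x)+c_*\partial_x+f'(q_*)\big)\omega^{-1},\qquad
\mcn(p)=\omega\big(f(q_*+p/\omega)-f(q_*)-f'(q_*)p/\omega\big).
\]
We set $x_+=\max(x,0)$ and $\rho(x)=1+x_+$. We let $X_s$ be the space with norm $\|g\|_s=\|\rho^{-s}g\|_{L^\infty}$, so that no decay is required in the wake. We write $\langle g_1,g_2\rangle=\int_\R g_1g_2\,dx$, and $\mcl^*$ for the formal adjoint.

\begin{defi}\label{d:stab}
The front is \emph{spectrally stable} if neither $\mcl$ nor $\mcl^*$ has an eigenvalue with $\Re\lambda\ge0$ in $L^2(\R)$. It is \emph{asymptotically stable} if there are $r,\eps>0$ and a bounded function $\vartheta$ with $\vartheta(t)\to0$ as $t\to\infty$, such that for $\|p_0\|_{-r}\le\eps$ the solution of \eqref{e:p} is global and $\|p(t)\|_r\le\vartheta(t)\|p_0\|_{-r}$.
\end{defi}

The second notion has the form of the estimate in \cite[Theorem 1]{AS}, with the weight and the rate left free.

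For a spectrally stable front, Lemma \ref{l:psi} provides a number $j\in\{0,1\}$ and unique functions $\psi,\psi^*$, exponentially decaying at $-\infty$, with
\[
\mcl\psi=0,\qquad \mcl^*\psi^*=0,\qquad \lim_{x\to\infty}x^{-j}\psi(x)=\lim_{x\to\infty}x^{-j}\psi^*(x)=1 .
\]
There is a resonance exactly when $j=0$. In that case we define
\begin{equation}\label{e:kappa}
\kappa=\int_\R\omega^{-1}f''(q_*)\,\psi^2\,\psi^*\,dx .
\end{equation}

\begin{thm}[Characterization of stability]\label{t:iff}
The front $q_*$ is asymptotically stable if and only if it is spectrally stable and either $j=1$, or $j=0$ and $\kappa=0$.
\end{thm}

We call $q_*$ \emph{steep} if $\omega q_*'$ grows at most polynomially. Pulled fronts with tail $xe^{-\eta_*x}$ are steep, and so are the fronts with tail $e^{-\eta_*x}$ found at the transition to pushed fronts.

\begin{cor}\label{c:order}
A steep front is asymptotically stable if and only if it is spectrally stable. For $2m\le4$ every critical front is steep. For $2m=6$ there is a spectrally stable critical front that is nonlinearly unstable.
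\end{cor}

The next two theorems describe the dynamics on each side of the criterion. Let
\[
k_0(t)=(\pi\alpha t)^{-1/2},\qquad k_1(t)=\frac{(\alpha t)^{-3/2}}{2\sqrt\pi},\qquad
\|g\|_Z=\|g\|_j+\int_0^\infty y^j|g(y)|\,dy .
\]

\begin{thm}[Sharp rate and asymptotics]\label{t:rate}
Let $q_*$ be spectrally stable, with $j=1$, or with $j=0$ and $\kappa=0$. There are $\eps,C>0$ such that for $\|p_0\|_Z\le\eps$ the solution is global and
\[
\|p(t)\|_j\le C(1+t)^{-j-1/2}\|p_0\|_Z .
\]
Moreover $p(t)/k_j(t)\to M_\infty\psi$ in $X_2$ as $t\to\infty$, where $M_\infty=\langle\psi^*,p_0\rangle+\rO(\|p_0\|_Z^2)$.
\end{thm}

\begin{thm}[Instability at a resonance]\label{t:inst}
Let $q_*$ be spectrally stable, with $j=0$ and $\kappa\ne0$. There is $d>0$ with the following property. Let $g\in C_c^\infty(\R)$ have $M_g:=\langle\psi^*,g\rangle\ne0$, and let $p_0=\eps g$ with $\eps>0$ small, depending on $g$.
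\begin{enumerate}[(i)]
\item If $\kappa M_g>0$, then $\|p(t)\|_2$ reaches the value $d$ at a finite first time $T_\eps$, and
\[
\inf_{\sigma\in\R}\|u(\cdot,T_\eps)-q_*(\cdot-\sigma)\|_{L^\infty}\ge d^2,\qquad
\lim_{\eps\to0}\eps\log T_\eps=\tau_*:=\frac{2\pi\alpha}{\kappa M_g}.
\]
\item If $\kappa M_g<0$, then the solution is global and $\sqrt t\,(\log t)\,p(t)\to-2\sqrt{\pi\alpha}\,\kappa^{-1}\psi$ in $X_2$.
\end{enumerate}
\end{thm}

Our last theorem covers all localizations in one estimate. We measure the data by
\begin{align*}
\Theta(t)&=\sup_{R\ge\sqrt{1+t}}R^{-2j-1}\Big(\|p_0\|_2+\int_0^Ry^j|p_0(y)|\,dy\Big),\\
E(t)&=(1+t)^{-j-1/2}\int_0^{1+t}(1+s)^{j-1}\Theta(s)\,ds .
\end{align*}
Note that $\Theta(0)\le C\|p_0\|_j$. We will see that $E(t)\to0$, and that $E=\mathrm o(\Theta)$ whenever $\int_0^\infty y^j|p_0|=\infty$. Finally, set
\begin{equation}\label{e:h}
h(t)=k_j(t)\int_0^\infty y^je^{-y^2/(4\alpha t)}p_0(y)\,dy\quad(t\ge1),\qquad h(t)=h(1)\quad(t\le1).
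\end{equation}

\begin{thm}[Stability at critical localization]\label{t:crit}
Let $q_*$ be spectrally stable, and either steep or with $j=1$. There are $\eps,C>0$ and a smooth curve $\Phi(a)=a\psi+\rO(a^2)\in X_2$ of equilibria of \eqref{e:p} such that for $\Theta(0)\le\eps$ the solution is global and
\[
\|p(t)\|_2\le C\Theta(t),\qquad \|p(t)\|_j\le C\|p_0\|_j,\qquad \|p(t)-\Phi(h(t))\|_2\le CE(t).
\]
If $q_*$ is steep, then $q_*\sim bx^je^{-\eta_*x}$ with $b\ne0$, and $q_*+\Phi(a)/\omega=q_*(\cdot-\eta_*^{-1}\log(1+a/b))$.
\end{thm}

\begin{cor}\label{c:crit}
In the setting of Theorem \ref{t:crit}, with $\Theta(0)\le\eps$, the following hold.
\begin{enumerate}[(i)]
\item If $p_0\in X_j$, then $p(t)\to\Phi(\ell)$ in $X_2$ if and only if $(2j+1)R^{-2j-1}\int_0^Ry^jp_0\,dy\to\ell$ as $R\to\infty$. The case $\ell=0$ describes the local basin of attraction of $q_*$.
\item If $-j-\frac12\le r<j+\frac12$, then $\|p(t)\|_2\le C(1+t)^{-(2r+2j+1)/4}\|\rho^rp_0\|_{H^1}$. If this norm is finite for $r=-j-\frac12$, then still $p(t)\to0$ in $X_2$.
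\item If $p_0\sim Ax^s$ as $x\to\infty$, with $A\ne0$ and $-j-1<s<j$, then $\|p(t)\|_2\asymp t^{(s-j)/2}$ for large $t$. Hence the exponent in (ii) is optimal.
\item Lyapunov stability fails if $\|\cdot\|_j$ is replaced by $\|\rho^{-j}w^{-1}\cdot\|_{L^\infty}$, for any continuous weight $w\geq1$ with $w(+\infty)=\infty$.
\end{enumerate}
\end{cor}

For $j=1$, Theorems 3 and 4 of \cite{AS} give, in weighted $H^1$ norms, exponents strictly smaller than the one in (ii), and they exclude $r=-\frac32$ and $r=\frac12$. For the Fisher-KPP equation, the integral \eqref{e:h} goes back to Bramson's formula for the front position \cite{Bramson}.

\subsection{Preliminaries, notation, and remarks}\label{ss:prelim}

\noindent\textbf{Heuristics and sources.} Far ahead of the interface, $p$ nearly solves a heat equation, for which the interface acts as a boundary. The boundary condition is of Dirichlet type if $j=1$. If $j=0$, it is formally $-\alpha p_x=\frac\kappa2p^2$. The quadratic flux is exactly the critical Fujita case, in which positive solutions blow up \cite{GL}. Our proofs do not use this analogy.

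That a threshold resonance changes a rate $t^{-3/2}$ into $t^{-1/2}$ is familiar from Schr\"odinger operators \cite{JK}. We take the odd reflection of the data and the integration up to the essential spectrum from \cite{AS}, and the far-field/core decomposition from \cite{PS,AS}. The phase in Section \ref{s:crit} is defined in the manner of \cite{Zumbrun}.

\medskip\noindent\textbf{Localized spaces.} Let $\mcl_+=L(\partial_x)$. For $x\ge1$ we have $\mcl=\mcl_++f'(q_*)-f'(0)$. Fix $\delta\in(0,\eta_*)$ so small that $q_*$ and its derivatives are $\rO(e^{-3\delta x})$ at $+\infty$, and that $L$ has no nonzero root with $|\Re\nu|\le3\delta$. Let $Y$ be the space with norm $\|e^{\delta x_+}g\|_{L^\infty}$, and let $Y^{2m}$ consist of the functions that lie in $Y$ together with $2m$ derivatives. Let $\chi$ be a smooth cutoff, equal to $0$ for $x\le1$ and to $1$ for $x\ge2$. The operator
\[
\mcb=\mcl\chi-\chi\mcl_+=[\mcl_+,\chi]+(f'(q_*)-f'(0))\chi
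\]
has order $2m-1$, and it contains derivatives only on $[1,2]$.

\medskip\noindent\textbf{Standard linear theory.} We call a function \emph{tempered} if it is $\rO(e^{\delta x_+})$ on $\R$. We use three standard facts; see \cite[Chapter 3]{Lunardi}, \cite{Palmer,KP} and \cite[Sections 1.2, 3.1]{AS}.
\begin{enumerate}[(S1)]
\item $\mcl$ and $\mcl_+$ are sectorial in $L^\infty$, with or without algebraic or exponential weights. In each such norm, $i<2m$ derivatives of their semigroups are bounded by $Ct^{-i/2m}$ for $0<t\le2$.
\item Let $\lambda$ lie in the component of $\C\setminus(L(i\R)\cup\Sigma^-)$ that contains the right half plane. Then $\mcl-\lambda$ is Fredholm of index $0$ in $L^2$ and in $L^\infty$, and its kernel and cokernel are spanned by exponentially decaying functions. The operator $\mcl:Y^{2m}\to Y$ is Fredholm of index $-1$, and its range is the annihilator of the tempered solutions of $\mcl^*u=0$.
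\item A tempered solution of $\mcl u=0$ or $\mcl^*u=0$ decays exponentially at $-\infty$. At $+\infty$ it has an expansion $A+Bx+\rO(e^{-2\delta x})$, which may be differentiated.
\end{enumerate}

\noindent\textbf{The nonlinearity.} Since $\delta<\eta_*$, the map $\mcn:X_2\to Y$ is smooth. On the unit ball,
\begin{equation}\label{e:N}
\|\mcn(p)-\mcn(\tilde p)\|_Y\le C(\|p\|_2+\|\tilde p\|_2)\|p-\tilde p\|_2,\qquad
\|\mcn(p)-\tfrac12\omega^{-1}f''(q_*)p^2\|_Y\le C\|p\|_2^3 .
\end{equation}
We write $K(t)=e^{\mcl t}$ and $(K*F)(t)=\int_0^tK(t-s)F(s)\,ds$. Solutions are mild solutions, $p=K(t)p_0+K*\mcn(p)$. By (S1), small data give a unique solution with $\|p(t)\|_2\le C\|p_0\|_2$ on $[0,2]$. It is continuous for $t>0$ and exists as long as $\|p(t)\|_2$ stays bounded. This justifies the continuity arguments below.

\medskip\noindent\textbf{Outline.} Section \ref{s:edge} treats the constant coefficient problem in the leading edge. Section \ref{s:res} expands the resolvent, and Section \ref{s:lin} estimates the semigroup. Theorem \ref{t:rate} is proved in Section \ref{s:rate}, Theorems \ref{t:inst} and \ref{t:iff} in Section \ref{s:inst}, and Theorem \ref{t:crit} in Section \ref{s:crit}. Section \ref{s:ex} contains examples and completes the proof of Corollary \ref{c:order}.

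\section{Estimates for the asymptotic operator}\label{s:edge}

Fix $j\in\{0,1\}$ and data with $\Theta(0)<\infty$. The function $\Theta$ is nonincreasing. Substituting $R=R'\sqrt{1+t}$ shows that $\mathcal M(t):=(1+t)^{j+1/2}\Theta(t)$ is nondecreasing. Since
\[
(1+t)^{j+1/2}E(t)=\int_0^{1+t}(1+s)^{-3/2}\mathcal M(s)\,ds,
\]
the function $(1+t)^{j+1/2}E$ is nondecreasing as well, and
\begin{equation}\label{e:E}
(1+t)^{-1/2}\Theta(t)+(1+t)^{-j-1/2}\Theta(0)\le CE(t)\le C'\Theta(t).
\end{equation}
Also $E(t)\le C\Theta(0)(1+t)^{-1/2}\log(2+t)$. If $\int_0^\infty y^j|p_0|=\infty$, then $\mathcal M\to\infty$, and $E=\mathrm o(\Theta)$ by dominated convergence.

We will often use the following two bounds:
\begin{align}
\int_0^t(1+t-s)^{-3/2}\vartheta(s)\,ds&\le C\vartheta(t)&&\text{if }(1+t)^{3/2}\vartheta(t)\ge0\text{ is nondecreasing},\label{e:conv1}\\
\int_0^t(1+t-s)^{-1/2}\frac{\Theta(s)}{1+s}\,ds&\le CE(t)&&\text{if }j=0.\label{e:conv2}
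\end{align}
The first reduces to the case $\vartheta=(1+t)^{-3/2}$. Both follow by splitting the integral at $t/2$.

Let $G$ be the fundamental solution of $\partial_t=\mcl_+$, and define
\[
P(x,t)=\int_0^\infty\big[G(x-y,t)+(-1)^jG(x+y,t)\big]p_0(y)\,dy .
\]
This is the solution with evenly or oddly reflected data. Set $\beta(t)=P(0,\max(t,1))$ and $\tilde P=P-\beta-jhx$.

\begin{lemma}\label{l:edge}
For $t\ge0$,
\begin{gather}
\|\chi P\|_2\le C\Theta,\qquad\|\chi P\|_j\le C\|p_0\|_j,\qquad\|\chi P\|_j\le C(1+t)^{-j-1/2}\|p_0\|_Z,\label{e:P1}\\
|h|+|\beta|+(1+t)(|h'|+|\beta'|)\le C\Theta,\qquad\|\chi\tilde P\|_2\le C(1+t)^{j/2-1}\Theta.\label{e:P2}
\end{gather}
If $j=0$, then $|\beta-h|\le C(1+t)^{-1/2}\Theta$. Finally,
\begin{equation}\label{e:P3}
\int_0^1\|\mcb\tilde P\|_Y\,dt\le C\Theta(0),\qquad\|\mcb\tilde P\|_Y\le Ct^{j/2-1}\Theta\quad\text{for }t\ge1 .
\end{equation}
\end{lemma}

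\begin{proof}
For $t\le1$ the claims follow from (S1) and from the bounds on $h(1)$ and $\beta(1)$ below. Let $t\ge1$. Let $G^h$ be the heat kernel with diffusivity $\alpha$, and let $P^h$ be defined like $P$ with $G^h$ in place of $G$. Then $h=\partial_x^jP^h(0,t)$, and $P^h$ is even for $j=0$ and odd for $j=1$.

Hypothesis \ref{h:1} gives $\Re L(i\xi)\le-c\xi^2$ on $\R$. Hence $e^{tL(i\xi/\sqrt t)}-e^{-\alpha\xi^2}=\rO(t^{-1/2})$ in every Schwartz seminorm, and for all $i$ and $N$,
\[
|\partial_x^iG|+\sqrt t\,|\partial_x^i(G-G^h)|\le Ct^{-(1+i)/2}(1+|x|/\sqrt t)^{-N}.
\]
For $j=1$ and $x,y\ge0$, the mean value theorem shows that the difference of the kernels at $x-y$ and $x+y$ gains a factor $\min(1,y/\sqrt t)$. This factor is at most $2y(x+\sqrt t)^{-1}(1+|x-y|/\sqrt t)$. In both cases we obtain, for $x\ge0$,
\begin{equation}\label{e:PI}
|\partial_x^iP|+\sqrt t\,|\partial_x^i(P-P^h)|\le Ct^{-i/2}(x+\sqrt t)^jI(x,t),
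\end{equation}
where
\[
I(x,t)=t^{-1/2}(x+\sqrt t)^{-2j}\int_0^\infty y^j(1+|x-y|/\sqrt t)^{-4}|p_0(y)|\,dy .
\]
Directly, $I\le C\|p_0\|_j$ and $I\le t^{-j-1/2}\|p_0\|_Z$. Splitting the integral at $y=2^n(x+\sqrt{1+t})$, $n\ge1$, gives
\[
I(x,t)\le C\Theta(t)(1+x/\sqrt t).
\]

Next, $|P(x,t)|\le C\rho(x)^j\sup_{0\le x'\le x}I(x',t)$. This is immediate from \eqref{e:PI} unless $j=1$ and $x\le\sqrt t$. In that case we use $P(0,t)=(P-P^h)(0,t)$ and integrate $P_x$. This proves \eqref{e:P1}.

The bounds on $h$, $\beta$ and $\beta-h$ are \eqref{e:PI} at $x=0$. So are those on $h'=\alpha\partial_x^{2+j}P^h(0,t)$ and $\beta'=\mcl_+P(0,t)$, where for $j=1$ we use $P^h_{xx}(0,t)=0$.

Finally, $\tilde P(0,t)=0$ and $\tilde P_x(0,t)=(P-P^h)_x(0,t)=\rO(t^{j/2-1}\Theta)$. On $[0,2\sqrt t]$, the derivatives of $\tilde P$ of order two and higher are also $\rO(t^{j/2-1}\Theta)$. For $x\ge\sqrt t$, each of $P$, $\beta$ and $jhx$ is $\rO(x^2t^{j/2-1}\Theta)$. This gives the estimates on $\chi\tilde P$ and $\mcb\tilde P$.
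\end{proof}

\section{Full resolvent estimates}\label{s:res}

From now on $q_*$ is spectrally stable, unless we say otherwise.

\subsection{Solutions at $\lambda=0$}

Let $u^*$ be a tempered solution of $\mcl^*u^*=0$, asymptotic to $A^*+B^*x$. Integration by parts gives, for $w\in Y^{2m}$,
\begin{equation}\label{e:green}
\big\langle u^*,\mcl\big(\chi(A+Bx)+w\big)\big\rangle=\alpha(A^*B-B^*A)-c_3B^*B .
\end{equation}
Indeed, only the terms $\alpha\partial_x^2$ and $c_3\partial_x^3$ contribute at $+\infty$, and nothing contributes at $-\infty$.

\begin{lemma}\label{l:psi}
The tempered solutions of $\mcl u=0$ form a one-dimensional space, and so do those of $\mcl^*u=0$. Either both spaces are spanned by functions with a nonzero limit at $+\infty$ (the case $j=0$), or both are spanned by linearly growing functions (the case $j=1$).
\end{lemma}

\begin{proof}
By (S3), an element of the kernel of $\mcl:Y^{2m}\to Y$ lies in $L^2$, so it vanishes. By (S2), the tempered solutions of the adjoint equation are then spanned by one function $\psi^*$. Since $\psi^*\notin L^2$, we have $(A^*,B^*)\ne0$.

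The equation $\mcl(\chi(A+Bx)+w)=0$ has a solution $w\in Y^{2m}$, necessarily unique, exactly when the right side of \eqref{e:green} vanishes. If $B^*=0$, this means $B=0$. If $B^*\ne0$, it determines $A$ in terms of $B$.
\end{proof}

\begin{lemma}\label{l:steep}
If $q_*$ is steep, then $q_*\sim bx^je^{-\eta_*x}$ with $b\ne0$, and $\omega q_*'=-\eta_*b\,\psi$. If in addition $j=0$, then $\kappa=0$.
\end{lemma}

\begin{proof}
The function $\omega q_*'$ is a nonzero tempered solution of $\mcl u=0$, so it is a multiple of $\psi$. Integrating gives the asymptotics of $q_*$. Differentiating the traveling wave equation twice gives
\[
\eta_*^2b^2\,\omega^{-1}f''(q_*)\psi^2=-\mcl(\omega q_*'').
\]
If $j=0$, then $\omega q_*''\in\R\chi+Y^{2m}$, and \eqref{e:green} with $B=B^*=0$ shows that $\kappa=0$.
\end{proof}

\subsection{Far-field/core decomposition}

We use the spatial decay rate as the spectral variable, and put $\Lambda(\nu)=L(-\nu)$. Define
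\[
\mcf(\nu):Y^{2m}\times\C\to Y,\qquad\mcf(\nu)(w,A)=(\Lambda(\nu)-\mcl)(w+A\chi e^{-\nu x}).
\]
Since $(\Lambda(\nu)-\mcl)(\chi e^{-\nu x})=-\mcb e^{-\nu x}$, this family is analytic for $|\nu|<\delta$. By (S2), $\mcf(0)$ is Fredholm of index $0$. When $\mcf(\nu)^{-1}g=(w,A)$, we write $\mcr(\nu)g=w+A\chi e^{-\nu x}$.

\begin{prop}\label{p:res}
The inverse $\mcf(\nu)^{-1}$ is analytic near $\nu=0$, except for a simple pole at $0$ if $j=0$. For small $\nu\ne0$ with $|\arg\nu|\le3\pi/8$, the point $\Lambda(\nu)$ is in the resolvent set of $\mcl$ in $L^\infty$, and $(\Lambda(\nu)-\mcl)^{-1}=\mcr(\nu)$ on $Y$. There is a bounded operator $R_0:Y\to X_1$ such that the following holds for $\|g\|_Y\le1$ and small $\nu\neq0$ with $\Re\nu\ge0$.
\begin{enumerate}[(i)]
\item If $j=1$, then $R_0g$ is the unique bounded solution of $-\mcl u=g$, and
\[
\|\mcr(\nu)g-R_0g\|_1\le C|\nu|,\qquad\Big\|\mcr(\nu)g-R_0g+\frac\nu\alpha\langle\psi^*,g\rangle\psi\Big\|_2\le C|\nu|^2 .
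\]
\item If $j=0$, then
\[
\|\mcr(\nu)g\|_0\le C\Big(\frac{|\langle\psi^*,g\rangle|}{|\nu|}+1\Big),\qquad\Big\|\mcr(\nu)g-\frac{\langle\psi^*,g\rangle}{\alpha\nu}\psi-R_0g\Big\|_2\le C|\nu| .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The kernel of $\mcf(0)$ corresponds to the bounded solutions of $\mcl u=0$.

If $j=1$, then $\mcf(0)$ is invertible, and we set $R_0=\mcr(0)$. Pairing $-\mcl R_0g=g$ with $\psi^*$ and using \eqref{e:green} gives $A(0)=\langle\psi^*,g\rangle/\alpha$. Since $\Lambda'(0)=0$, the function $\mcr'(0)g=w'(0)+A'(0)\chi-A(0)\chi x$ is a tempered solution of $\mcl u=0$. It therefore equals $-A(0)\psi$.

If $j=0$, the kernel of $\mcf(0)$ is spanned by $e_0=(\psi-\chi,1)$. By \eqref{e:green}, the range is the annihilator of $\psi^*$, and
\[
\langle\psi^*,\mcf'(0)e_0\rangle=\langle\psi^*,\mcl(\chi x)\rangle=\alpha\ne0 .
\]
Lyapunov-Schmidt reduction shows that $\mcf(\nu)^{-1}g-(\alpha\nu)^{-1}\langle\psi^*,g\rangle e_0$ is analytic at $0$. We let $R_0$ be the constant term in the Laurent series of $\mcr$.

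The estimates now follow from $|e^z-1|\le|z|$ and $|e^z-1-z|\le|z|^2$ for $\Re z\le0$.

Near the origin, $L(i\R)$ is tangent to the negative real axis. So (S2) applies to $\lambda=\Lambda(\nu)$ for $\nu$ in the sector. There $\mcr(\nu)g$ is bounded, so the range of $\lambda-\mcl$ contains $Y$. The cokernel is then trivial, and $\lambda-\mcl$ is invertible.
\end{proof}

The hypothesis of \cite{AS} on eigenvalues and resonances is equivalent to spectral stability together with $j=1$. Indeed, under that hypothesis $\mcf(0)$ is onto, and by \eqref{e:green} any $L^2$ solution of $\mcl^*u=0$ annihilates its range. Nonzero eigenvalues of $\mcl^*$ are excluded by (S2).

\section{Linear semigroup estimates}\label{s:lin}

\begin{prop}\label{p:K}
Let $g\in Y$. Then
\begin{align}
\|K(t)g\|_1&\le C(1+t)^{-3/2}\|g\|_Y&&\text{if }j=1,\label{e:K1}\\
\|K(t)g\|_0&\le C(1+t)^{-1/2}|\langle\psi^*,g\rangle|+C(1+t)^{-1}\|g\|_Y&&\text{if }j=0.\label{e:K0}
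\end{align}
In both cases, for $t\ge1$,
\begin{equation}\label{e:Kexp}
\|K(t)g-k_j(t)\langle\psi^*,g\rangle\psi\|_2\le Ct^{-(3+j)/2}\|g\|_Y .
\end{equation}
\end{prop}

\begin{proof}
By (S1) we may assume $t\ge1$. The set $\{\Re\lambda\ge0\}\setminus\{0\}$ lies in the resolvent set, by (S2) and spectral stability. Using Proposition \ref{p:res} and sectoriality, we can therefore represent $K(t)$ by an integral over a contour with two parts. The inner part is the image under $\Lambda$ of an arc in the sector $|\arg\nu|\le3\pi/8$. This arc joins $\bar\nu_0$ to a small point $\nu_0$ with $\arg\nu_0=3\pi/8$. The outer part lies in $\{\Re\lambda\le-c\}$ and contributes $\rO(e^{-ct}\|g\|_Y)$ in $X_0$.

For fixed $x$, the inner integrand $e^{\Lambda(\nu)t}\Lambda'(\nu)\mcr(\nu)g$ is analytic in a full disc, because $\Lambda'(0)=0$ cancels the pole. We deform the arc into the segment $i[-\xi_0,\xi_0]$, where $\xi_0=\Im\nu_0$, together with two horizontal segments. On the latter, $\Re\nu\ge0$ and $\Re\Lambda(\nu)\le-c$. Hence, in $X_0$,
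\[
K(t)g=\frac1{2\pi}\int_{-\xi_0}^{\xi_0}e^{\Lambda(i\xi)t}\Lambda'(i\xi)\mcr(i\xi)g\,d\xi+\rO(e^{-ct}\|g\|_Y).
\]

We insert Proposition \ref{p:res} and use $|e^{\Lambda(i\xi)t}|\le e^{-c\xi^2t}$. The term with $R_0$ is a total derivative, so it is exponentially small. A term of size $|\xi|^n$ in $\mcr(i\xi)$ contributes $\rO(t^{-1-n/2})$. This gives \eqref{e:K1} and \eqref{e:K0}.

The coefficient of $\langle\psi^*,g\rangle\psi$ in \eqref{e:Kexp} is
\[
\frac1\pi\int_{-\xi_0}^{\xi_0}\xi^{2j}\,\frac{\Lambda'(i\xi)}{2i\alpha\xi}\,e^{\Lambda(i\xi)t}\,d\xi=\frac1\pi\int_\R\xi^{2j}e^{-\alpha\xi^2t}\,d\xi+\rO(t^{-j-3/2})=k_j(t)+\rO(t^{-j-3/2}).
\]
Here the corrections of relative order $\xi$ and $\xi^3t$ are odd in $\xi$ and drop out.
\end{proof}

For $j=0$ we split off the leading term. Let $\zeta$ be a smooth function of $t$, with values in $[0,1]$, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. With $k=\zeta k_0$,
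\begin{equation}\label{e:split}
K(t)=k(t)\langle\psi^*,\cdot\rangle\psi+\tilde K(t),\qquad|k'(t)|+\|\tilde K(t)\|_{Y\to X_2}\le C(1+t)^{-3/2}.
\end{equation}
For $j=1$ the semigroup is integrable in time, so its response to a slowly varying force is nearly static.

\begin{lemma}\label{l:static}
If $j=1$ and $\|F(t)\|_Y+(1+t)\|F'(t)\|_Y\le\Theta(t)$, then $\|(K*F)(t)-R_0F(t)\|_1\le CE(t)$.
\end{lemma}

\begin{proof}
Letting $\lambda\downarrow0$ in the Laplace transform of $K$ gives $R_0=\int_0^\infty K(s)\,ds$. So the difference equals
\[
\int_0^tK(t-s)(F(s)-F(t))\,ds-\int_t^\infty K(s)F(t)\,ds .
\]
For $s\le t/2$ we bound $\|F(s)-F(t)\|_Y$ by $2\Theta(s)$. For $s\ge t/2$ we bound it by $C(t-s)\Theta(t)/(1+t)$. The claim follows from \eqref{e:K1} and \eqref{e:E}.
\end{proof}

\begin{prop}\label{p:data}
If $\Theta(0)<\infty$, then
\begin{equation}\label{e:data}
\|K(t)p_0-\chi P\|_j\le C\Theta,\qquad\|K(t)p_0\|_2\le C\Theta,\qquad\|K(t)p_0-h\psi\|_2\le CE .
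\end{equation}
If $j=0$, there is also a $C^1$ function $a_0$ with $a_0(0)=0$ such that
\begin{equation}\label{e:a0}
|a_0-h|\le CE,\qquad|a_0'|+\|K(t)p_0-a_0\psi\|_2\le C\Theta/(1+t).
\end{equation}
\end{prop}

\begin{proof}
The function $w=K(t)p_0-\chi P$ solves
\[
w_t=\mcl w+F+\mcb\tilde P,\qquad F=\mcl\big(\chi(\beta+jhx)\big),\qquad w(0)=(1-\chi)p_0,
\]
and $\|w(0)\|_Y\le C\Theta(0)$. By \eqref{e:P3}, the forcing $\mcb\tilde P$ on $0\le t\le1$ contributes like an initial datum of size $C\Theta(0)$. The second bound in \eqref{e:data} follows from the first and \eqref{e:P1}.

Let $j=1$. By \eqref{e:K1}, \eqref{e:P3}, \eqref{e:E} and \eqref{e:conv1} with $\vartheta=E$, the contributions of $w(0)$ and $\mcb\tilde P$ are $\rO(E)$ in $X_1$. By uniqueness of bounded solutions, $R_0F=h(\psi-\chi x)-\beta\chi$. Lemma \ref{l:static} now gives
\[
w=h(\psi-\chi x)-\beta\chi+\rO(E),\qquad\text{hence}\qquad K(t)p_0=h\psi+\chi\tilde P+\rO(E).
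\]
Together with \eqref{e:P2}, this proves \eqref{e:data}.

Let $j=0$, so that $\psi-\chi\in Y^{2m}$. Then $\tilde w=w-\beta(\psi-\chi)$ solves $\tilde w_t=\mcl\tilde w+\tilde F$, where $\tilde F=\mcb\tilde P-\beta'(\psi-\chi)$. We have $\|\tilde F\|_Y\le C\Theta/(1+t)$ for $t\ge1$, and
\[
K(t)p_0=\beta\psi+\chi\tilde P+\tilde w .
\]
By \eqref{e:K0} and \eqref{e:conv2}, $\|\tilde w\|_0\le CE$, which gives \eqref{e:data}. Finally, set
\[
a_0=\zeta\big(\beta+k\langle\psi^*,\tilde w(0)\rangle+k*\langle\psi^*,\tilde F\rangle\big).
\]
The first bound in \eqref{e:a0} follows from \eqref{e:conv2}. The second follows from \eqref{e:P2}, \eqref{e:split} and \eqref{e:conv1} with $\vartheta=\Theta/(1+t)$.
\end{proof}

\section{Nonlinear stability -- proof of Theorem \ref{t:rate}}\label{s:rate}

We first treat $j=1$, for general data.

\begin{lemma}\label{l:j1}
If $j=1$ and $\Theta(0)\le\eps$ is small, then the solution is global and $\|p\|_2+\|p-\chi P\|_1\le C\Theta$.
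\end{lemma}

\begin{proof}
Let $S(t)=\sup_{s\le t}\|p(s)\|_2/\Theta(s)$. By \eqref{e:N}, \eqref{e:K1} and \eqref{e:conv1}, we have $\|K*\mcn(p)\|_1\le C\eps S^2\Theta$. With \eqref{e:data} this gives $S\le C+C\eps S^2$, so $S$ stays bounded.
\end{proof}

For $j=0$ we write $n(t)=\langle\psi^*,\mcn(p(t))\rangle$. If $p=a\psi+z$ with $|a|+\|z\|_2$ small, then by \eqref{e:N}
\begin{equation}\label{e:n}
n=\tfrac\kappa2a^2+\rO\big(|a|\|z\|_2+\|z\|_2^2+|a|^3\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Let $\eps_0=\|p_0\|_Z$, so that $\Theta(t)\le\eps_0(1+t)^{-j-1/2}$. For $j=1$, the decay estimate follows from Lemma \ref{l:j1} and \eqref{e:P1}.

Let $j=0$ and $\kappa=0$. By \eqref{e:split}, $p=a\psi+z$ with
\[
a=a_0+k*n,\qquad z=K(t)p_0-a_0\psi+\tilde K*\mcn(p).
\]
Define $S(t)=\sup_{s\le t}\big[(1+s)^{1/2}|a(s)|+(1+s)\|z(s)\|_2\big]$. While $S$ is small, \eqref{e:N} and \eqref{e:n} give
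\[
\|\mcn(p)\|_Y\le CS^2(1+t)^{-1},\qquad|n|\le CS^2(1+t)^{-3/2}.
\]
The second bound is the only place where $\kappa=0$ is used. By \eqref{e:a0} and \eqref{e:conv1} we get $S\le C\eps_0+CS^2$, so $S\le C\eps_0$ for all time. Then \eqref{e:K0} gives $\|K*\mcn(p)\|_0\le C\eps_0^2(1+t)^{-1/2}$. The linear term is bounded by \eqref{e:data} and \eqref{e:P1}.

It remains to find the limit. Split $p_0$ at $x=R$. The left part lies in $Y$, and \eqref{e:Kexp} applies to it. For the right part, $\sup_t(1+t)^{j+1/2}\Theta(t)\to0$ as $R\to\infty$, because $j<2$. By \eqref{e:data},
\[
K(t)p_0/k_j(t)\to\langle\psi^*,p_0\rangle\psi\quad\text{in }X_2 .
\]
Similarly, $(K*\mcn(p))/k_j\to\psi\int_0^\infty\langle\psi^*,\mcn(p(s))\rangle\,ds$. For $j=1$ this follows from $\|\mcn(p)\|_Y\le C\eps_0^2(1+t)^{-3}$, using dominated convergence on $[0,t/2]$. For $j=0$ it follows in the same way from the bound on $n$, since $\tilde K*\mcn(p)=\rO(t^{-1})$. The last integral is $\rO(\eps_0^2)$.
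\end{proof}

\section{Instability -- proofs of Theorems \ref{t:inst} and \ref{t:iff}}\label{s:inst}

\begin{proof}[Proof of Theorem \ref{t:inst}]
Replacing $p$ by $-p$ changes the signs of both $\kappa$ and $M_g$, so we may assume $\kappa>0$. Write $p=a\psi+z$, where
\[
a=\eps M_gk+k*n,\qquad z=\eps\tilde K(t)g+\tilde K*\mcn(p),\qquad\text{and let}\quad M(t)=\eps M_g+\int_0^tn(s)\,ds .
\]
Constants may depend on $g$, except for those that determine $d$.

\medskip\noindent\emph{Step 1: a Riccati equation for $M$.} If $M_g<0$, let $J=[0,\infty)$. If $M_g>0$, fix $0<\tau<\tau_*$ and let $J=[0,t_0]$, where $\eps\log(1+t_0)=\tau$. Put
\[
\gamma(t)=\big(\eps^{-1}+\log(1+t)\big)^{-1},\qquad\Upsilon(t)=\frac1{\eps M_g}-\frac\kappa{2\pi\alpha}\log(1+t).
\]
Then $|\Upsilon|\asymp1/\gamma$ on $J$, with constants depending only on $M_g$ and $\tau$. For $\eps\le1/8$, the function $(1+t)^{1/8}\gamma(t)$ is nondecreasing.

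Let $D$ be large, and suppose that on an initial subinterval of $J$
\begin{equation}\label{e:boot}
\|p\|_2\le D\gamma(1+t)^{-1/2},\qquad\gamma/D\le|M|\le D\gamma .
\end{equation}
Then $|n|+\|\mcn(p)\|_Y\le C_D\gamma^2/(1+t)$, and \eqref{e:conv1} gives
\[
\|z\|_2\le C\eps(1+t)^{-3/2}+C_D\gamma^2(1+t)^{-1}\le(C+C_D\eps)\gamma(1+t)^{-1}.
\]
Next, $a-kM=\int_0^t(k(t-s)-k(t))n(s)\,ds$. The difference of the kernels is $\rO(s(1+t)^{-3/2})$ for $s\le t/2$, and $\rO((1+t-s)^{-1/2})$ for $s\ge t/2$. Hence
\begin{equation}\label{e:akM}
|a-kM|\le C_D\gamma^2(1+t)^{-1/2}.
\end{equation}
Inserting these bounds into \eqref{e:n} yields
\[
M'=\tfrac\kappa2k^2M^2+\rO_D\big(\gamma^3(1+t)^{-1}+\gamma^2(1+t)^{-3/2}\big).
\]
We divide by $M^2$ and integrate. Since $\int_0^tk^2=(\pi\alpha)^{-1}\log(1+t)+\rO(1)$ and $\int_0^t\gamma(s)(1+s)^{-1}ds=\log(\eps/\gamma)$, we find
\begin{equation}\label{e:ric}
1/M=\Upsilon+\rO_D\big(1+\log(\eps/\gamma)\big).
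\end{equation}
The error is at most $C_D\eps/\gamma$. So for small $\eps$ we have $|M|\asymp\gamma$ and $\|p\|_2\le C\gamma(1+t)^{-1/2}$, with constants independent of $D$. For large $D$ this strictly improves \eqref{e:boot}, which therefore holds on all of $J$.

If $M_g<0$, then \eqref{e:ric} gives $M(t)\log t\to-2\pi\alpha/\kappa$. Together with \eqref{e:akM} and the bound on $z$, this proves (ii). If $M_g>0$, we have shown that $T_\eps>t_0$ and
\begin{equation}\label{e:Mt0}
0<\frac{\eps}{M(t_0)}=\frac{\tau_*-\tau}{\tau_*M_g}+\rO_\tau(\eps).
\end{equation}

\medskip\noindent\emph{Step 2: escape.} Let $M_g>0$ and $t\le T_\eps$, where a priori $T_\eps\le\infty$. The constants in this step do not depend on $\tau$. If $\eps\|g\|_Y\le d^2$, then $\|z\|_2\le Cd^2$ and $|a|\le Cd$. We have $\|\mcn(p)\|_Y\le Cd(|a|+\|z\|_2)$, and $\tilde K$ is integrable in time. For small $d$, Young's inequality therefore gives
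\[
\int_0^t\|z\|_2^2\,ds\le C\eps^2\|g\|_Y^2+Cd^2\int_0^ta^2\,ds .
\]
By \eqref{e:n}, $|n-\frac\kappa2a^2|\le\frac\kappa8a^2+C\|z\|_2^2$. So for small $d$, and then small $\eps$,
\[
M(t)\asymp S(t):=\eps+\int_0^ta^2\,ds .
\]
In particular $M$ is positive and comparable to a nondecreasing function. Since $k\ge0$, for $t\ge8$ we get
\[
\int_0^ta\,ds=(k*M)(t)\ge c\sqrt t\,S(t/2).
\]
Hardy's inequality $\int_0^t(s^{-1}\int_0^sa)^2\,ds\le4\int_0^ta^2$ now yields
\begin{equation}\label{e:hardy}
S(t)\ge c\int_8^tS(s/2)^2\,\frac{ds}s,\qquad8\le t\le T_\eps .
\end{equation}

Let $\ell_0=S(t_0)\ge\eps$, and define $\ell_i=2^{i^2}\ell_0$ and $t_{i+1}=2t_i\exp(\ell_{i+1}/(c\ell_i^2))$. By \eqref{e:hardy} and induction, $S(t_i)\ge\ell_i$ whenever $t_i\le T_\eps$. Since $\sum_i\ell_{i+1}/\ell_i^2\le C/\ell_0$,
\[
\log t_i\le\log t_0+C/\ell_0+i\log2 .
\]
On the other hand, $S(t)\le1+Ct$ for $t\le T_\eps$. So $t_i\le T_\eps$ forces $i^2\le C(i+1/\eps)$, that is, $i\le C\eps^{-1/2}$. Thus $T_\eps$ is finite, and
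\[
\eps\log T_\eps\le\tau+C\eps/\ell_0+C\sqrt\eps .
\]
Since $\ell_0\ge cM(t_0)$, \eqref{e:Mt0} shows that all limit points of $\eps\log T_\eps$ lie in $[\tau,\tau+C(\tau_*-\tau)]$. Letting $\tau\to\tau_*$ gives the stated limit.

\medskip\noindent\emph{Step 3: distance to the translates.} At time $T_\eps$ we have $\|p\|_2=d$ and $\|z\|_2\le Cd^2$, so $|a|\ge cd$. Suppose that $\|q_*+p/\omega-q_*(\cdot-\sigma)\|_{L^\infty}<d^2$ for some $\sigma$. Since $\|q_*(\cdot-\sigma)-q_*\|_{L^\infty}\ge c\min(1,|\sigma|)$, we get $|\sigma|\le Cd$. Taylor expansion then gives
\[
\|a\psi/\omega+\sigma q_*'\|_{L^\infty}\le Cd^2 .
\]
Because $\kappa\ne0$, Lemma \ref{l:steep} shows that $\psi/\omega$ and $q_*'$ are linearly independent. Hence $|a|\le Cd^2$, which is a contradiction for small $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
Sufficiency follows from Theorem \ref{t:rate}, with $r=3$.

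Conversely, let $q_*$ be asymptotically stable, with no spectral assumption. For real $g\in X_{-r}$ and fixed $t$, the solution with data $sg$ equals $sK(t)g+\rO(s^2)$ in $X_0$. Letting $s\to0$ gives
\[
\|K(t)g\|_r\le\vartheta(t)\|g\|_{-r}\to0\qquad(t\to\infty).
\]
By (S2) and (S3), any eigenfunction $\phi$ of $\mcl$ or $\mcl^*$ with $\Re\lambda\ge0$ decays exponentially. Then $K(t)\phi=e^{\lambda t}\phi$ in the first case, and $\langle\phi,K(t)g\rangle=e^{\lambda t}\langle\phi,g\rangle$ in the second. Each identity contradicts the decay. So $q_*$ is spectrally stable. Finally, $\|p/\omega\|_{L^\infty}\le C\|p\|_r$, so Theorem \ref{t:inst}(i) excludes the case $j=0$, $\kappa\ne0$.
\end{proof}

\section{Stability at critical localization -- proof of Theorem \ref{t:crit}}\label{s:crit}

In both cases below we show that $\|p-\chi P\|_j\le C\Theta$. By \eqref{e:P1}, this implies the first two estimates of the theorem.

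\subsection{Without a resonance}

Let $j=1$. The bound on $p-\chi P$ is Lemma \ref{l:j1}. We define $\Phi(a)\in X_2$ for small $a$ by applying the implicit function theorem to
\begin{equation}\label{e:Phi}
\Phi=a\psi+R_0\mcn(\Phi).
\end{equation}
Then $\mcl\Phi+\mcn(\Phi)=0$.

Let $F(t)=\mcn(\Phi(h(t)))$. By \eqref{e:P2}, Lemma \ref{l:static} applies to a constant multiple of $F$. The difference $z=p-\Phi(h)$ satisfies
\[
z=\big(K(t)p_0-h\psi\big)+\big(K*F-R_0F\big)+K*\big(\mcn(p)-\mcn(\Phi(h))\big).
\]
Therefore
\[
\|z(t)\|_2\le CE(t)+C\eps\int_0^t(1+t-s)^{-3/2}\|z(s)\|_2\,ds,
\]
and \eqref{e:conv1} with $\vartheta=E$ gives $\|z\|_2\le CE$.

Now let $q_*$ be steep, and let $a=b(e^{\eta_*\sigma}-1)$ with $\sigma$ small. The equilibrium $\tilde\Phi=\omega(q_*(\cdot-\sigma)-q_*)$ is small in $X_2$, and $\tilde\Phi-a\psi$ is bounded. So $\tilde\Phi-a\psi-R_0\mcn(\tilde\Phi)$ is a bounded solution of $\mcl u=0$, and it vanishes. Thus $\tilde\Phi$ solves \eqref{e:Phi} and equals $\Phi(a)$.

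\subsection{With a resonance due to translation}

Let $j=0$ and let $q_*$ be steep. Define $\Phi(a)=\omega(q_*(\cdot-\sigma)-q_*)$, where $a=b(e^{\eta_*\sigma}-1)$. By Lemma \ref{l:steep} and (S3), the map $\Psi(a)=\Phi(a)-a\psi$ is smooth with values in $Y^{2m}$, and $\Psi(0)=\Psi'(0)=0$. Since $\Phi(a)$ is an equilibrium, $\mcn(\Phi(a))=-\mcl\Psi(a)$.

For a small $C^1$ function $a(t)$ with $a(0)=0$, integration by parts in time therefore gives
\[
K*\mcn(\Phi(a))=\Psi(a)-K*\big(a'\,\Psi'(a)\big).
\]
Hence
\begin{equation}\label{e:mod}
p=K(t)p_0+\Psi(a)+K*F,\qquad F=\mcn(p)-\mcn(\Phi(a))-a'\,\Psi'(a).
\end{equation}
We define $a$ by
\[
a=a_0+k*\langle\psi^*,F\rangle .
\]
Since $k$ vanishes on $[0,1]$, this determines $a$ successively on intervals of length one, for as long as $a$ is small. By \eqref{e:split} and \eqref{e:mod}, the remainder $z=p-\Phi(a)$ and the derivative $a'$ satisfy
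\[
z=K(t)p_0-a_0\psi+\tilde K*F,\qquad a'=a_0'+k'*\langle\psi^*,F\rangle .
\]
Moreover, $\|F\|_Y\le C(|a|+\|z\|_2)(|a'|+\|z\|_2)$. Let
\[
S(t)=\sup_{s\le t}\frac{|a(s)|+(1+s)\big(|a'(s)|+\|z(s)\|_2\big)}{\Theta(s)} .
\]
Then $\|F\|_Y\le C\eps S^2\Theta/(1+t)$. From \eqref{e:a0}, \eqref{e:conv1} and \eqref{e:conv2} we get $S\le C+C\eps S^2$. So the solution is global and $S$ is bounded.

Now \eqref{e:conv2} gives $|a-a_0|\le CE$. Hence $|a-h|\le CE$, and so $\|p-\Phi(h)\|_2\le CE$. Finally, \eqref{e:K0} and \eqref{e:conv2} give $\|K*F\|_0\le CE$. With \eqref{e:mod} and \eqref{e:data}, this shows $\|p-\chi P\|_0\le C\Theta$ and completes the proof of Theorem \ref{t:crit}. \qed

\begin{proof}[Proof of Corollary \ref{c:crit}]
(i) Since $E\to0$ and $\Phi$ is an embedding, $p(t)\to\Phi(\ell)$ if and only if $h(t)\to\ell$. Karamata's Tauberian theorem \cite[XIII.5]{Feller} states that, for a positive measure $U$ on $[0,\infty)$ and $c,\varrho>0$,
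\[
\int e^{-s/t}\,dU(s)\sim ct^\varrho\quad\Longleftrightarrow\quad U([0,s])\sim\frac{cs^\varrho}{\Gamma(\varrho+1)} .
\]
We apply it with $s=y^2/4\alpha$ and $\varrho=j+\frac12$ to the measure $y^j(p_0+C\rho^j)\,dy$, which is positive for large $C$.

(ii) Sobolev embedding and the Cauchy-Schwarz inequality give
\[
\|p_0\|_2+\int_0^Ry^j|p_0|\,dy\le CR^{j-r+1/2}\|\rho^rp_0\|_{H^1}.
\]
This bounds $\Theta$ as claimed. At $r=-j-\frac12$, the same estimate on $[R',R]$ with $R'$ large shows that $\Theta(t)\to0$.

(iii) Here $|h|\asymp\Theta\asymp t^{(s-j)/2}$ for large $t$, and $E=\mathrm o(\Theta)$.

(iv) Fix a small $\ell\ne0$ and let $p_0=\ell x^j1_{\{x>R\}}$. This tends to zero in the weaker norm as $R\to\infty$, while $p(t)\to\Phi(\ell)\ne0$ by (i).
\end{proof}

\section{Examples and discussion}\label{s:ex}

\noindent\textbf{The transition to pushed fronts.} Let $u_t=u_{xx}+u(1-u)(1+2u)$, which is the threshold case in the family of \cite{HR}. Here $c_*=2$, $\eta_*=\alpha=1$ and $q_*=(1+e^x)^{-1}$. Conjugation with $e^x$ turns the linearization into the self-adjoint operator $\partial_x^2+f'(q_*)-1$. This operator annihilates the positive function $e^{2x}(1+e^x)^{-2}$, which tends to $1$ at $+\infty$. So it is nonpositive and has no kernel in $L^2$. The change of weight on the left does not affect eigenvalues with $\Re\lambda\ge0$, since the spatial exponents $\pm\sqrt{4+\lambda}$ there lie outside the strip $|\Re\nu|\le1$.

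The front is thus spectrally stable and steep, with $j=0$. By Theorem \ref{t:rate}, perturbations behave like $-M_\infty(\pi t)^{-1/2}q_*'$. This is the case left open in \cite{AS}.

\medskip\noindent\textbf{Equations of order two and four.} We show that every critical front is steep when $m\le2$. For $\lambda>0$, the polynomial $L-\lambda$ has $m$ roots on each side of the imaginary axis. As $\lambda\downarrow0$, one root from each side tends to $0$. So $L(\nu+\eta_*)$ has exactly $m-1$ roots with $\Re\nu>-\eta_*$. For $m=2$ this root is positive, because $L(\eta_*)=f'(0)>0$ and $L(+\infty)=-\infty$.

Thus for $m\le2$ there is no root with $-\eta_*<\Re\nu\le0$. It follows that $\omega q_*'$ is tempered, and by (S3) it grows at most linearly. With Lemma \ref{l:steep} and Theorem \ref{t:iff}, this proves the first two statements of Corollary \ref{c:order}.

\medskip\noindent\textbf{An unstable front at order six.} The third statement follows from Theorem \ref{t:inst} and the next proposition.

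\begin{prop}\label{p:ex}
There is an equation \eqref{e:pde} of order six that satisfies Hypotheses \ref{h:1}--\ref{h:3} and whose front is spectrally stable, with $j=0$ and $\kappa\ne0$.
\end{prop}

\begin{proof}
Let $L(\nu)=\nu^2(\nu^2-1)(\nu^2-4)$, $\eta_*=3$ and $c_*=1$. Set $\mathcal P(\nu)=L(\nu+3)-360-\nu$. Fix $\mu>\sup\{\Re L(\nu):|\Re\nu|\le3\}$. If $f'(0)=L(3)=360$ and $f'(1)=360-\mu$, then Hypotheses \ref{h:1} and \ref{h:2} hold. We construct the potential $V=f'(q_*)-360$ first, and the front afterwards.

\medskip\noindent\emph{Step 1: a resonant potential.} Let $V_0$ be smooth, with $V_0=-\mu$ for $x\le0$, $V_0=0$ for $x\ge1$, and $V_0'>0$ on $(0,1)$. Let $W\ge0$ be smooth and supported in $[0,1]$, with $\int W=1$. For large $l$, put $W_l=W(\cdot-l)$ and
\[
Q(u)=\int_\R(u''')^2+5(u'')^2+4(u')^2-V_0u^2\,dx,\qquad s=\min\Big\{Q(u):\int W_lu^2=1\Big\}.
\]
The minimum is over $u\in H^3_{\mathrm{loc}}$. It is attained and positive, by compactness of the restriction to $[l,l+1]$. Testing with $\chi(2x/l)$ gives $s\le C/l$.

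Set $V=V_0+sW_l$ and $H=L(\partial_x)+V$. Then $H$ is self-adjoint and nonpositive on $L^2$. Every minimizer $\phi$ solves $H\phi=0$ and satisfies $\|\phi'\|_{H^2}\le Cl^{-1/2}$. Hence $|\phi|=1+\rO(l^{-1/2})$ on $[l,l+1]$. For $x\ge l+1$, $\phi$ is a constant $A$ plus a combination of $e^{-x}$ and $e^{-2x}$. The bound on $\phi'$ gives $|A|=1+\rO(l^{-1/2})$. A nonzero element of the $L^2$ kernel of $H$ would be a multiple of a minimizer, so this kernel is trivial.

Fix a minimizer $\phi$, and let $N^2=\int V_0'\phi^2$. This expression defines a norm on the six-dimensional space of solutions of $(L(\partial_x)+V_0)u=0$. On $[1,l]$ we therefore have $\phi=A_1+B_1x+\phi_e$, where $|A_1|+|B_1|\le CN$ and $\phi_e$ is a combination of $e^{\pm x}$ and $e^{\pm2x}$. Also $|\phi_e(l)|\le C\|\phi''\|_{L^2(l-1,l)}\le Cl^{-1/2}$. Evaluating at $x=l$ gives $N\ge c/l$.

\medskip\noindent\emph{Step 2: a positive solution.} Let $\nu_1>3$ solve $L(\nu_1)=\mu$. Let $\theta$ be the solution of $H\theta=0$ that equals $e^{\nu_1x}$ for $x\le0$. Then $\theta=\mathcal E*(-V\theta)$, with convolution in $x$, where $\mathcal E$ is the convolution of the six functions $e^{\nu x}1_{\{x>0\}}$ with $\nu=0,0,\pm1,\pm2$. The kernel $\mathcal E$ is positive for $x>0$, and comparable to $e^{2x}$ for $x\ge1$.

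Let $\theta_0$ be the corresponding solution for $V_0$. Since $V_0\le0$, the integral equation shows that $\theta_0$ has no first zero, and that $\theta_0\asymp e^{2x}$ for $x\ge0$. We have $\theta=\theta_0-s\,\mathcal E*(W_l\theta)$ with $s\le C/l$. So for large $l$, $\theta$ is positive, and $\theta\asymp e^{2x}$ for $x\ge0$ uniformly in $l$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{e:J}
\int V'\phi^4\theta^{-2}\,dx\ge cN^4-Ce^{-4l}>0
\end{equation}
for large $l$. We now fix such an $l$.

\medskip\noindent\emph{Step 3: the front.} For small $\tau$, let
\[
q(x)=\int_x^\infty e^{-3y}\big(\theta(y)+\tau\phi(y)\big)\,dy .
\]
By the choice of $\mu$, $\phi$ decays faster than $e^{3x}$ at $-\infty$, with an exponential margin. So $q$ converges exponentially at both ends. For small $\tau$, $q'<0$ on $[-1,\infty)$, and $q>q(0)$ on $[-\infty,0)$.

Define $f$ by $f(0)=0$ and $f'(q(x))=360+V(x)$ for $x\ge0$. We extend it by $f'=360$ on $(-\infty,0]$ and by $f'=360-\mu$ on $[q(0),\infty)$. Then $f$ is smooth, and $f'(q)=360+V$ on all of $\R$. The derivative of $\mathcal P(\partial_x)q+q'+f(q)$ equals $-e^{-3x}H(\theta+\tau\phi)=0$. This expression vanishes at $+\infty$, so $q$ is a front with speed $c_*$. Rescaling $u$ by $q(-\infty)>0$ gives Hypothesis \ref{h:3}. The rescaling leaves $V$ unchanged and multiplies $\kappa$ by a positive number.

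\medskip\noindent\emph{Step 4: the spectrum and the coefficient.} We have $\mcl=\omega e^{-3x}He^{3x}\omega^{-1}$. For $\Re\lambda\ge0$, the equation $L(\nu)=\mu+\lambda$ has no root with $|\Re\nu|\le3$. So $L^2$ eigenfunctions of $\mcl$ or $\mcl^*$ with $\Re\lambda\ge0$ correspond to $L^2$ eigenfunctions of $H$, and there are none. The front is spectrally stable, with $j=0$ and
\[
\psi=\omega e^{-3x}\phi/A,\qquad\psi^*=\omega^{-1}e^{3x}\phi/A .
\]
Since $f''(q)=V'/q'$ on the support of $V'$, the coefficient $\kappa$ is a nonzero multiple of
\[
\int\frac{V'\phi^3}{\theta+\tau\phi}\,dx .
\]
By \eqref{e:J}, this integral has nonzero derivative at $\tau=0$. It is therefore nonzero for all small $\tau\ne0$.
\end{proof}

\noindent\textbf{Scope of the results.} Definition \ref{d:stab} asks for a bound that is linear in the data. Theorem \ref{t:iff} does not decide whether a front with an eigenvalue on the imaginary axis can be stable in a weaker sense. For resonant fronts that are not steep but have $\kappa=0$, we have treated only the localized data of Theorem \ref{t:rate}. We expect the admissible localization there to depend on higher order terms. Finally, data that vanish for large $x$ are not small perturbations in the sense of Theorem \ref{t:crit}. Front selection from such data \cite{ASsel,AHSrev} is a different question, which we do not address.

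\end{document}
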